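\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title[Scalar field equations with critical growth]{Nonlinear scalar field equations with focusing critical growth in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
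We prove that the equation
$$-\Delta u=g(u)\quad\hbox{in }\R^3$$
has infinitely many real, sign-changing, nonradial solutions of finite energy when $g'(0)<0$ and $g(s)$ behaves like $s^5+\mu|s|^{q-2}s$ at infinity, where $2\le q\le4$. The class of nonlinearities is general, $g$ need not be odd, and $\mu>0$ is arbitrary. In this range the Berestycki--Lions minimization problem may have no solution, and the equation may have neither radial nor positive solutions. For the focusing cubic-quintic equation we obtain infinitely many real standing waves at every frequency. The result persists under slightly supercritical perturbations. The solutions consist of concentric rings: planar ground states, which tend to contract, hold together periodic chains of nodal Yamabe bubbles, which tend to expand.
\end{abstract}
\maketitle

{\bf MSC 2020:} 35J61, 35B33, 35B06, 35Q55.

{\bf Key words:} Scalar field equations, critical exponent, cubic-quintic nonlinearity, nonradial solutions, Pohozaev identity, gluing.

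\section*{Introduction}
\setcounter{section}{1}

We look for real-valued solutions $u\in H^1(\R^3)\cap L^\infty(\R^3)$ of
\begin{equation}\label{eq}
-\Delta u=g(u)\quad\hbox{in }\R^3.
\end{equation}
Put $G(s)=\int_0^sg$ and $J(u)=\int_{\R^3}\frac12|\nabla u|^2-G(u)\,dx$. We work under the following assumptions.
\begin{itemize}
\item[(g0)] $g\in\cC^{1,\sigma}_{loc}(\R)$ for some $\sigma\in(0,1)$, $g(0)=0$ and $g'(0)<0$.
\item[(g1)] The smallest positive zero and the largest negative zero of $G$ are simple.
\item[(g2)] There are $\mu>0$ and $q\in[2,4]$ such that
$\displaystyle\lim_{|s|\to\infty}\frac{g'(s)-5s^4}{|s|^{q-2}}=(q-1)\mu$.
\end{itemize}
The zeros in (g1) exist by (g0) and (g2). Here is the main result.

\begin{Th}\label{ThMain1}
Suppose that (g0)--(g2) hold. For every sufficiently large integer $K$ there is a solution $u_K$ of \eqref{eq} which changes sign, is not radial about any point, and is invariant under the rotation by $2\pi/K$ about an axis. Moreover,
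$$|u_K|\le C\quad\hbox{and}\quad K/C\le J(u_K)\le CK$$
with $C$ independent of $K$.
\end{Th}

Berestycki and Lions \cite{BL1,BL2} found a ground state and infinitely many radial solutions for odd $g$ with $\limsup_{s\to\infty}g(s)/s^5\le0$. Mederski \cite{Med} removed oddness for ground states and admitted infinite mass as well as a defocusing critical term. He also identified the ground states with the optimizers of the inequality $(\int|\nabla u|^2)^3\ge C_G\int G(u)$, and these are radial by Mari\c{s} \cite{Maris}. Under the same growth restriction, nonradial solutions are known in dimensions at least four \cite{BW,JiLuo,MedN,Med}, and now also in dimension three: see \cite{MPW}, the paper of Teng and Wang \cite{TW}, and the work of Jing, Liu and Liu described there.

A focusing critical term changes the picture in dimension three. For $g(s)\sim s^5+\mu|s|^{q-2}s$ a ground state is known to exist if $4<q<6$, or if $\mu$ is large \cite{ASM,ZZ}. For $q\le4$ the largeness condition cannot be dropped \cite{AIKN,DPG,WW}. The optimal inequality then has no optimizer, and there is no ground state from which multi-bump solutions could be built. Theorem \ref{ThMain1} shows that the equation nevertheless has infinitely many solutions. The same is true for nearby nonlinearities, whatever their growth.

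\begin{Th}\label{ThMain2}
Suppose that $g$ satisfies (g0)--(g2). There are $M,\delta_0>0$ such that the conclusion of Theorem \ref{ThMain1} holds for every $\tilde g\in\cC^{1,\sigma}_{loc}(\R)$ with $\tilde g(0)=0$ and $\|\tilde g-g\|_{\cC^{1,\sigma}([-M,M])}<\delta_0$.
\end{Th}

The model problem is
\begin{equation}\label{eq:model}
-\Delta u+u=|u|^{p-1}u+\mu|u|^{q-2}u\quad\hbox{in }\R^3.
\end{equation}

\begin{Cor}\label{cor}
(a) If $p=5$ and $2<q<6$, then \eqref{eq:model} has a nontrivial solution if and only if $\mu>0$.\\
(b) If $2<q\le4$ and $\mu>0$, then there is $p_0>5$ such that \eqref{eq:model} has a sequence of solutions with energies tending to infinity for every $p\in[5,p_0)$.\\
(c) There is $\mu_0>0$ such that, for $0<\mu\le\mu_0$, $2<q\le4$ and $5\le p\le6$, every nontrivial solution of \eqref{eq:model} changes sign and is not radial about any point.
\end{Cor}

Thus a rotation invariant, autonomous scalar field equation may have infinitely many bound states, none of them radial. By scaling, the case $p=5$, $q=4$ gives infinitely many real solutions of $-\Delta u+\omega u=u^3+u^5$ for every $\omega>0$. This is the focusing counterpart of the cubic-quintic existence criterion in \cite[Corollary 1.2]{Med}. For $p=5$, the absence of positive solutions in (c) is known \cite{DPG,WW}. We do not decide whether the infimum of $J$ over all nontrivial solutions is attained in (c).

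The closest earlier work concerns the first open problem of Brezis \cite{Brezis}: does $-\Delta u=\lambda u+u^5$ have a solution in a three-dimensional ball when $\lambda>0$ is too small for a radial one? Sun, Wei and Yang \cite{SWY} proved that it does; see also \cite{FM}. They invert the nodal Yamabe solution of del Pino, Musso, Pacard and Pistoia \cite{DMPP} at one of its zeros, and place alternating copies of it on a circle close to the boundary. We borrow this building block. Like \cite{SWY}, we rely on its nondegeneracy, due to Musso and Wei \cite{MW}. In $\R^3$, however, there is no boundary and no potential to keep such a necklace from expanding, and the force that holds it has to come from the solution itself.

Our approach is as follows. A solution which is periodic in one direction and decays in the other two has a {\em tension}, the derivative of its energy with respect to the period. A planar ground state, extended trivially to $\R^3$, has positive tension (Section \ref{sec:tubes}). In Section \ref{sec:chains} we construct nondegenerate periodic solutions with negative tension. Their small parameter is the period, so $\mu$ may be arbitrary. Each period contains two {\em different} bubbles with opposite dipole moments, and the difference produces a long-range field. In Section \ref{sec:proof} we take finitely many solutions of both kinds, with total tension zero, and bend them into concentric rings which attract each other. Balancing members under tension against members under compression is the principle of \cite{MPW}. As in \cite{TW}, we compute the forces as fluxes of the stress tensor. No uniqueness or nondegeneracy of the planar ground state is assumed.

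\section{Periodic profiles and their tension}\label{sec:tubes}

Replacing $u$ by $m^{-1/4}u(m^{-1/2}\,\cdot)$ with $m=-g'(0)$, we assume that $g'(0)=-1$. We put $h(s)=g(s)+s$. We write $x=(y,z,t)$, $x'=(y,z)=\rho\theta$ with $|\theta|=1$, and $\Om_d=\R^2\times(\R/d\Z)$. The unit vector of the $y$-axis is $e_1$. A function is called {\em even} if it is even in $z$ and in $t$. All function spaces on $\Om_d$ consist of even functions. We fix a smooth cutoff $\vartheta\ge0$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

A {\em profile} is an even function $V\in\cC^2(\Om_d)$ such that $V\to0$ as $\rho\to\infty$ and $-\Delta V-g(V)$ is smooth with compact support. By the maximum principle $V=O(e^{-\gamma\rho})$ for every $\gamma<1$, so $(-\Delta+1)V=O(e^{-(1+\sigma/2)\rho})$. The Green function of $-\Delta+1$ on $\Om_d$ is
$$\frac1d\sum_{k\in\Z}\cK\big(\sqrt{1+(2\pi k/d)^2}\,\rho\big)e^{2\pi ikt/d},$$
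where $\cK=K_0/2\pi$ and $K_0$ is the modified Bessel function. Hence
\begin{equation}\label{eq:decay}
|V|+|\nabla V|+|D^2V|\le C(1+\rho)^{-1/2}e^{-\rho},
\end{equation}
and, as $\rho\to\infty$,
\begin{equation}\label{eq:far}
V=\cK(\rho)\big(a_V(\theta)+o(1)\big),\qquad
\nabla V=-\cK(\rho)\big(a_V(\theta)(\theta,0)+o(1)\big).
\end{equation}
Here the {\em far field}
$$a_V(\theta)=\frac1d\int_{\Om_d}e^{x'\cdot\theta}(-\Delta+1)V\,dx$$
is real analytic on $S^1$. These estimates are uniform on the compact families of profiles used below. We define the {\em stress tensor} and the {\em tension} by
$$T=\Big(\frac12|\nabla V|^2-G(V)\Big)\mathrm{Id}-\nabla V\otimes\nabla V,\qquad
\tau(V)=\frac1d\int_{\Om_d}T_{tt}\,dx.$$
Then $\dv T=(-\Delta V-g(V))\nabla V$. Finally, let $Z_V=\vartheta(\rho)\partial_yV$.

\begin{Prop}\label{prop:tube}
Fix a sign $\pm$. There are $\tau_0,d_0>0$ and a radial $\zeta\in\cC_0^\infty(\R^2)$ with the following property. For every $\eta>0$ there are an interval $A=[\alpha_1,\alpha_2]$ and a continuous family of profiles $W_\alpha=W_\alpha(\rho)$, $\alpha\in A$, such that
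$$-\Delta W_\alpha=g(W_\alpha)+c(\alpha)\zeta$$
and the following holds.\\
(a) $c(\alpha_1)c(\alpha_2)<0$, $|\tau(W_\alpha)-\tau_0|<\eta$ and $\pm a_{W_\alpha}>0$.\\
(b) Let $d\le d_0$ and $b,c\in\R$. If $\phi$ is even, decays exponentially and
$$-\Delta\phi-g'(W_\alpha)\phi=b\zeta+cZ_{W_\alpha}\ \hbox{ on }\Om_d,\qquad
\int_{\Om_d}Z_{W_\alpha}\phi\,dx=\int_0^d\phi(0,0,t)\,dt=0,$$
then $\phi=0$ and $b=c=0$.
\end{Prop}

\begin{proof}
It suffices to treat the sign $+$, since $-g(-s)$ also satisfies (g0)--(g2).

{\em Step 1. Shooting, as in \cite{BLP}.} Let $\xi$ be the smallest positive zero of $G$, and let $\xi^*\le\infty$ be the first zero of $g$ beyond $\xi$. For $\alpha\in[\xi,\xi^*)$ let $u_\alpha$ be the radial solution of $-\Delta u=g(u)$ in $\R^2$ with $u_\alpha(0)=\alpha$. The function $E=\frac12u_\alpha'^2+G(u_\alpha)$ decreases. Let $\cN$ be the set of $\alpha$ for which $u_\alpha$ has a zero. Let $\cP$ be the set of $\alpha$ for which $E$ becomes negative while $u_\alpha$ is still positive. These sets are relatively open and disjoint, and $\xi\in\cP$.

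As long as $u_\alpha>0$ and $E\ge0$ we have $u_\alpha'<0$. Indeed, at a first critical point we would have $u_\alpha\ge\xi$ and thus $u_\alpha''<0$. Hence $u_\alpha$ decreases to $0$ if $\alpha\notin\cP\cup\cN$.

Next, $\cN\ne\emptyset$. If $\xi^*=\infty$, then $\alpha^{-1}u_\alpha(\alpha^{-2}\,\cdot)$ converges as $\alpha\to\infty$ to a solution of $-\Delta u=u^5$ in $\R^2$, which changes sign. If $\xi^*<\infty$, fix $\xi'\in(\xi,\xi^*)$. The first radius at which $u_\alpha=\xi'$ tends to infinity as $\alpha\to\xi^*$. After a translation, a subsequence converges to a solution of $u''+g(u)=0$ with energy at least $G(\xi')>0$, and this solution crosses zero.

Put $\alpha''=\inf\cN$, $\alpha'=\sup(\cP\cap[\xi,\alpha''))$ and $A_0=[\alpha',\alpha'']$. This interval, which may be a point, is disjoint from $\cP\cup\cN$. Points of $\cP$ accumulate at $\alpha'$ from below, and points of $\cN$ accumulate at $\alpha''$ from above.

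{\em Step 2. The linear problem.} Take $s_0>0$ with $g'<0$ on $[-s_0,s_0]$. By Dini's theorem there is $\rho_0$ such that $u_\alpha(\rho_0)<s_0$ for all $\alpha\in A_0$. Let $\zeta\ge0$ be nonzero and supported in $\{\rho_0<\rho<\rho_0+1\}$. We use the following remark:
\begin{itemize}
\item[$(*)$] If a radial function $w$ vanishes on $[0,\rho_0]$ and $\Delta w=k(\rho)w+b\zeta$, then $w$ is monotone and has the sign of $b$ for as long as $k\ge0$ on $[\rho_0,\rho]$.
\end{itemize}
We check (b) for $u_\alpha$, $\alpha\in A_0$. Choose $d_0$ with $(2\pi/d_0)^2>1+\max_{[-1,\alpha''+1]}g'$. Then the nonconstant Fourier modes of $\phi$ in $t$ vanish. Testing with $\partial_yu_\alpha$ gives $c=0$. The function $-u_\alpha'>0$ solves the equation of the first angular mode and is a strict supersolution for the higher ones. So the nonradial part of $\phi$ is a multiple of $\partial_yu_\alpha$, and hence zero. The radial part vanishes at the origin, and therefore on $[0,\rho_0]$. By $(*)$ it decays only if $b=0$, and then it is zero.

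{\em Step 3. The family.} Consider the system
$$W=(-\Delta+1)^{-1}\big(h(W)+c\zeta\big),\qquad W(0)=\alpha,$$
for $c\in\R$ and radial continuous $W$ with $\sup e^{(1-\sigma/4)\rho}|W|<\infty$. Its linearization at $(u_\alpha,0)$, $\alpha\in A_0$, is Fredholm of index zero and injective by Step 2. The implicit function theorem gives a $\cC^1$ curve $(W_\alpha,c(\alpha))$ on a neighbourhood of $A_0$ which equals $(u_\alpha,0)$ on $A_0$. On a smaller neighbourhood (b) persists, $W_\alpha>0$, and $W_\alpha<s_0$ on $[\rho_0,\infty)$.

Apply $(*)$ to $w=u_\alpha-W_\alpha$, with $b=c(\alpha)$. If $\alpha\in\cN$ and $c(\alpha)\ge0$, then $u_\alpha\ge W_\alpha>0$ up to the first zero of $u_\alpha$, which is absurd. If $\alpha\in\cP$ and $c(\alpha)\le0$, then $0<u_\alpha\le W_\alpha\to0$, although $G(u_\alpha)$ eventually stays below a negative constant. So we can choose $\alpha_1\in\cP$ and $\alpha_2\in\cN$, arbitrarily close to $A_0$, with $c(\alpha_1)>0>c(\alpha_2)$.

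For $\alpha\in A_0$ we have $a_{W_\alpha}>0$, by the asymptotics of positive decaying solutions of the radial equation. The tension $\tau(W_\alpha)$ is the planar energy, so it is constant along the $\cC^1$ curve of solutions $\alpha\in A_0$. By the Pohozaev identity its value is $\tau_0=\frac12\int_{\R^2}|\nabla u_\alpha|^2>0$. Now (a) follows by continuity.
\end{proof}

\section{Chains of bubbles with negative tension}\label{sec:chains}

This section is devoted to the following result.

\begin{Prop}\label{prop:chain}
For every $d_0>0$ there are a compact interval $I\subset(0,d_0)$ and a continuous family of sign-changing profiles $V_d$, $d\in I$, solving $-\Delta V_d=g(V_d)$ on $\Om_d$, such that:\\
(a) the kernel of $-\Delta-g'(V_d)$ among even functions in $H^1(\Om_d)$ is spanned by $\partial_yV_d$;\\
(b) the function $d\mapsto\tau(V_d)$ is negative and not constant;\\
(c) $a_{V_d}(-e_1)\ne0$.
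\end{Prop}

For a vector field $X$ we write $\cX v=X\cdot\nabla v+\frac16(\dv X)v$. The conformal Killing fields that preserve evenness are spanned by
$$X^1=e_1,\qquad X^2=x,\qquad X^3=2yx-|x|^2e_1.$$
Let $Q^*(x)=|x|^{-1}Q(x/|x|^2)$. The next lemma is derived from known results in Appendix \ref{sec:app}.

\begin{Lem}\label{lem:bubbles}
There are even solutions $Q_1,Q_2\in\cD^{1,2}(\R^3)$ of $-\Delta Q=Q^5$ such that:\\
(i) $Q_i(0)=0$ and $\nabla Q_i(0)=e_1/4\pi$;\\
(ii) the functions $\cX^kQ_i^*$, $k=1,2,3$, form a basis of the even part of the kernel of $-\Delta-5(Q_i^*)^4$ in $\cD^{1,2}(\R^3)$;\\
(iii) the numbers $b_i=\int_{\R^3}|Q_i^*|^q\,dx$ are different.
\end{Lem}

\subsection*{Scaling and ansatz}
Let $\Om=\Om_1$, $D=\{\rho<2\}\subset\Om$ and $V(x)=d^{-1/2}v(x/d)$. The equation becomes
\begin{equation}\label{eq:cell}
-\Delta v=g_d(v):=d^{5/2}g(d^{-1/2}v)\quad\hbox{on }\Om.
\end{equation}
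Let $G_d(v)=\int_0^vg_d$ and $H_d(v)=G_d(v)-\frac16vg_d(v)$, and let $J_d$ be the energy functional of \eqref{eq:cell}. For small $d$ put
$$\eps=d^{6/q-1},\qquad \nu=d^{3-q/2}=\eps^{q/2},\qquad\Lambda=\log\frac1d,\qquad
\beta=2-\frac q3,\qquad\kappa=\mu\Big(\frac1q-\frac16\Big).$$
The assumption $2\le q\le4$ means that $d^2\le\eps\le d^{1/2}$. We write $a\ll b$ if $|a|\le C\eps^\gamma b$ for some $C,\gamma>0$ independent of $d$. This notation absorbs powers of $\Lambda$. By (g0) and (g2),
\begin{equation}\label{eq:gd}
|g_d'(v)-5v^4|\le C(d^2+\nu|v|^{q-2}),\qquad
|g_d'(v)+d^2|\le C(d^{2-\sigma/2}|v|^\sigma+v^4).
\end{equation}
We equip $H^1(\Om)$ with the norm $\|\phi\|^2=\int_\Om|\nabla\phi|^2+d^2\phi^2$ and denote the dual norm by $\|\cdot\|_*$. The Green function $\Gamma_d$ of $-\Delta+d^2$ on $\Om$ is the periodization of $e^{-d|x|}/(4\pi|x|)$. So, locally uniformly up to the common singularity,
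\begin{equation}\label{eq:green}
\Gamma_d-\frac{\Lambda}{2\pi}\to\Gamma:=\frac1{4\pi|x|}+\frac1{4\pi}\sum_{n\ne0}\Big(\frac1{|x-(0,0,n)|}-\frac1{|n|}\Big).
\end{equation}
It follows that the mean of $\phi$ over $D$ is at most $C\Lambda^{1/2}\|\phi\|$. Applying also the planar Gagliardo--Nirenberg inequality to the $t$-average of $\phi$, we get
\begin{equation}\label{eq:emb}
\|\phi\|_{L^6(D)}\le C\Lambda^{1/2}\|\phi\|,\qquad
\int_\Om|\phi|^r\,dx\le Cd^{-2}\|\phi\|^r\quad(2\le r\le6).
\end{equation}

Let $o_1=(0,0,0)$ and $o_2=(0,0,\frac12)$. Let $\chi_i$ be a cutoff, radial about $o_i$, equal to $1$ on $B(o_i,\frac1{10})$ and supported in $B(o_i,\frac15)$. The parameter
$$\omega=(y_1,y_2,p_1,p_2,m,c)$$
ranges over a fixed compact set on which $|y_i|\le\frac1{100}$ and $p_1>0>p_2$. Put
$$x_i=o_i+y_ie_1,\qquad\eps_i=\eps|p_i|^{2/3},\qquad
M_1=m+\frac{\pi c}\Lambda,\qquad M_2=-m+\frac{\pi c}\Lambda,$$
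and
$$U_i(x)=\frac{\sgn(p_i)\,\eps_i^{1/2}}{|x-x_i|}\,Q_i\Big(\eps_i\Big(\frac{x-x_i}{|x-x_i|^2}+\frac{M_i}{p_i}e_1\Big)\Big),\qquad
S_i=(M_i-p_i\partial_y)\frac1{4\pi|x-x_i|}.$$
Then $-\Delta U_i=U_i^5$, and $\eps_i^{1/2}U_i(x_i+\eps_i\,\cdot)\to\sgn(p_i)Q_i^*$ in $\cD^{1,2}(\R^3)$. By Lemma \ref{lem:bubbles} (i),
\begin{equation}\label{eq:U}
|U_i|\le\frac{C\eps^{3/2}}{(\eps+|x-x_i|)^2}\ \hbox{ on }B(o_i,1),\qquad
U_i=\eps^{3/2}S_i+O(\eps^{5/2})\ \hbox{ on }B(o_i,1)\setminus B(o_i,\tfrac1{50}).
\end{equation}
The second estimate may be differentiated in $x$ and $\omega$. Writing $[\Delta,\chi]v=2\nabla\chi\cdot\nabla v+v\Delta\chi$, we define
$$P=B+\eps^{3/2}r,\qquad B=\sum_i\chi_iU_i,\qquad r=\Gamma_d*\sum_i[\Delta,\chi_i]S_i.$$
The source of $r$ is smooth, compactly supported and has integral $M_1+M_2=2\pi c/\Lambda$. By \eqref{eq:green}, $r$ is bounded in every $\cC^k(D)$ and $\|r\|\le C$, and the same holds for its $\omega$-derivatives. The Fourier transform of the source is $O(\Lambda^{-1}+|\xi|)$, so $d\|r\|_{L^2}\to0$. Away from $x_1,x_2$, locally smoothly in $(x,\omega)$,
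\begin{equation}\label{eq:w}
\eps^{-3/2}P\to w_\omega:=c+\sum_i(m_i-p_i\partial_y)\Gamma(\cdot-x_i),\qquad m_1=m,\ m_2=-m.
\end{equation}

\subsection*{The reduction}
Choose even $\zeta_k^i\in\cC_0^\infty(\R^3)$ with $\int\zeta_k^i\,\cX^lQ_i^*=\delta_{kl}$. Put $\zeta_{ik}=\eps_i^{-5/2}\zeta_k^i((\cdot-x_i)/\eps_i)$, and let $E^\perp$ be the space of $\phi\in H^1(\Om)$ such that $\int\zeta_{ik}\phi=0$ for all $i,k$.

\begin{Lem}\label{lem:red}
For small $d$ there are $\psi\in E^\perp$ and numbers $c_{ik}$, continuous in $(\omega,d)$, such that $v=P+\psi$ satisfies
$$J_d'(v)=\sum_{i,k}c_{ik}\zeta_{ik},\qquad\|\psi\|\ll\eps^{3/2}.$$
Moreover, $\|\phi\|\le C\|J_d''(v)\phi\|_*$ for $\phi\in E^\perp$.
\end{Lem}

\begin{proof}
First let $v=P+\psi$ with any $\|\psi\|\le\eps^{3/2}$. By \eqref{eq:U},
$$\|B^4\|_{L^{6/5}}\le C\eps^{1/2},\qquad
\big\|d^2|B|+\nu|B|^{q-1}\big\|_{L^{6/5}}\le C\Lambda\eps^{5/2}.$$
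Since $\|v-B\|\le C\eps^{3/2}$, we obtain from \eqref{eq:gd} and \eqref{eq:emb} that
\begin{equation}\label{eq:near}
\begin{gathered}
\big\|d^2|v|+\nu|v|^{q-1}\big\|_{L^{6/5}(D)}\ll\eps^{3/2},\\
\|g_d'(v)\|_{L^{6/5}(D)}+\|g_d'(v)-5B^4\|_{L^{3/2}(D)}\ll1.
\end{gathered}
\end{equation}
Outside $D$ we have $B=0$. As $\eps^3/d\le\eps$, H\"older's inequality gives
\begin{equation}\label{eq:outer}
\int_{\Om\setminus D}|g_d'(v)+d^2||\phi\phi'|\,dx
\le C\Big(\Big(\frac{\eps^3}d\Big)^{\sigma/2}+\Big(\frac{\eps^3}d\Big)^2\Big)\|\phi\|\|\phi'\|\ll\|\phi\|\|\phi'\|.
\end{equation}
Hence $J_d''(v)$ differs from $L_0=-\Delta+d^2-5B^4$ by an operator of norm $\ll1$. Furthermore,
\begin{equation}\label{eq:P}
(-\Delta+d^2)P=\sum_i\Big(\chi_iU_i^5-[\Delta,\chi_i](U_i-\eps^{3/2}S_i)+d^2\chi_iU_i\Big).
\end{equation}
Since $r$ is bounded on $D$, the same estimates yield $\|J_d'(P)\|_*\ll\eps^{3/2}$.

We claim that
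\begin{equation}\label{eq:inv}
\|\phi\|+\sum|c_{ik}|\le C\Big\|L_0\phi-\sum c_{ik}\zeta_{ik}\Big\|_*\quad\hbox{for }\phi\in E^\perp,\ c_{ik}\in\R.
\end{equation}
Otherwise there is a sequence $d\to0$ along which the left side is $1$ and the norm on the right tends to $0$. The mean of $\phi$ over $D$ is $O(\Lambda^{1/2})=o(\eps^{-1/2})$. So, up to a subsequence, $\eps_i^{1/2}\phi(x_i+\eps_i\,\cdot)$ converges weakly in $H^1_{loc}$ to an even $\phi_i\in\cD^{1,2}(\R^3)$ with
$$-\Delta\phi_i-5(Q_i^*)^4\phi_i=\sum_k(\lim c_{ik})\zeta^i_k,\qquad\int\zeta_k^i\phi_i=0.$$
Testing with $\cX^kQ_i^*$ gives $c_{ik}\to0$, and then $\phi_i=0$ by Lemma \ref{lem:bubbles} (ii). Therefore $\int B^4\phi^2\to0$. Testing with $\phi$ gives $\|\phi\|\to0$, a contradiction.

The operator in \eqref{eq:inv} is Fredholm of index zero, so it has a uniformly bounded inverse. The contraction principle on $\{\psi\in E^\perp:\|\psi\|\le\eps^{3/2}\}$ completes the proof.
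\end{proof}

From now on $v$ is the function of Lemma \ref{lem:red}. By elliptic regularity it is bounded and belongs to $\cC^2\cap H^2(\Om)$. Let $\Om'=\Om\setminus\bigcup_iB(o_i,\frac1{20})$. On balls of a fixed small radius centred in $\Om'$, the $L^6$-norm of $v$ is $O(\Lambda^{1/2}\eps^{3/2})$. So interior estimates and \eqref{eq:P} give
\begin{equation}\label{eq:reg}
|v|\le C\Lambda^{1/2}\eps^{3/2}\ \hbox{ on }\Om',\qquad\|\psi\|_{H^2(D\cap\Om')}\ll\eps^{3/2}.
\end{equation}
We also need the following convergence of measures on $D$:
\begin{equation}\label{eq:meas}
\eps^{-3}H_d(v)\rightharpoonup\kappa\sum_ib_i|p_i|^\beta\delta_{x_i},\qquad
\eps^{-3}vH_d'(v)\rightharpoonup q\kappa\sum_ib_i|p_i|^\beta\delta_{x_i}.
\end{equation}
Indeed, $\eps^{-3}\nu|v|^q\rightharpoonup\sum b_i|p_i|^\beta\delta_{x_i}$ by \eqref{eq:U}, dominated convergence and $\nu\int_D|v-B|^q\le C\eps^{2q}$. By (g0) and (g2), for every $\eta>0$,
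$$\big|H_d(v)-\kappa\nu|v|^q\big|+\big|vH_d'(v)-q\kappa\nu|v|^q\big|\le\eta\nu|v|^q+C_\eta d^{17/8}|v|^{7/4}.$$
Finally, $d^{17/8}\int_D|v|^{7/4}\le C(d\eps)^{17/8}\ll\eps^3$.

\subsection*{The reduced equations}
Let $\mathfrak g_i$ be the span of the fields $X^k(\cdot-o_i)$. It is also spanned by $X_i^k:=X^k(\cdot-x_i)$. For $X\in\mathfrak g_i$,
$$\Delta v\;\cX v=\dv\Big(\cX v\,\nabla v-\frac12|\nabla v|^2X-\frac1{12}v^2\,\nabla\dv X\Big).$$
Therefore $\cA_{i,X}(v):=-\int\Delta v\,\chi_i\cX v$ is a quadratic form in $(v,\nabla v)$ on the support of $\nabla\chi_i$. We have
\begin{equation}\label{eq:Poh}
\Pi_{i,X}(v):=J_d'(v)[\chi_i\cX v]=\cA_{i,X}(v)+\int(X\cdot\nabla\chi_i)G_d(v)+\int\chi_i(\dv X)H_d(v).
\end{equation}
Near $x_i$ write $w_\omega=(m_i-p_i\partial_y)(4\pi|x-x_i|)^{-1}+R_i$, where $R_i$ is harmonic. Then
$$\cA_{i,X}(w_\omega)=(m_i+p_i\partial_y)(\cX R_i)(x_i).$$
To see this, mollify the point source radially, which does not change $w_\omega$ on the support of $\nabla\chi_i$. The self-interaction of the source vanishes, because the kernel $\cX_x|x-\tilde x|^{-1}$ is antisymmetric in $(x,\tilde x)$. By \eqref{eq:w}, \eqref{eq:reg} and \eqref{eq:meas}, uniformly in $\omega$,
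\begin{equation}\label{eq:F}
\eps^{-3}\Pi_{i,X}(v)\to F_{i,X}(\omega):=(m_i+p_i\partial_y)(\cX R_i)(x_i)+\kappa b_i|p_i|^\beta\dv X(x_i).
\end{equation}
Write $F_{ik}$ for the value at $X=X_i^k$. With all functions evaluated at $x_i$,
$$F_{i1}=m_i\partial_yR_i+p_i\partial_y^2R_i,\qquad
F_{i2}=\tfrac12m_iR_i+\tfrac32p_i\partial_yR_i+3\kappa b_i|p_i|^\beta,\qquad F_{i3}=p_iR_i.$$

\begin{Lem}\label{lem:limit}
All $F_{ik}$ vanish at a point $\omega_*=(0,0,p_1,p_2,0,0)$ with $p_1>0>p_2$ and $p_1+p_2\ne0$. At this point the Jacobian of $(F_{ik})_{(i,k)\ne(1,1)}$ with respect to $(y_2,p_1,p_2,m,c)$ is invertible.
\end{Lem}

\begin{proof}
Let $\gamma(y)=\Gamma(y,0,\frac12)$ and $\lambda=\frac1{2\pi}\sum_{n\ge1}n^{-3}$. By \eqref{eq:green}, $\gamma$ is even and
$$\gamma(0)>0,\qquad\gamma''(0)=-7\lambda,\qquad\gamma''''(0)>0,\qquad
\Gamma(y,0,0)-\frac1{4\pi|y|}=-\frac\lambda2y^2+O(y^4).$$
For $y_1=0$, with $\gamma$ and its derivatives evaluated at $y_2$, we find
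\begin{gather*}
R_1(x_1)=c-m\gamma+p_2\gamma',\qquad R_2(x_2)=c+m\gamma-p_1\gamma',\\
\partial_yR_i(x_i)=\lambda p_i+m\gamma'-p_{3-i}\gamma'',\\
F_{21}=-F_{11}=-m^2\gamma'+m(p_1+p_2)\gamma''-p_1p_2\gamma'''.
\end{gather*}
If $y_2=m=c=0$, then $F_{i1}=F_{i3}=0$ for all $p_1,p_2$. With $\ell=-p_2/p_1$, the equations $F_{12}=F_{22}=0$ become
$$(7\ell-1)p_1^{2-\beta}=2\kappa b_1/\lambda,\qquad(7-\ell)\ell^{1-\beta}p_1^{2-\beta}=2\kappa b_2/\lambda.$$
The quotient $\ell^{\beta-1}(7\ell-1)/(7-\ell)$ has positive derivative on $(\frac17,7)$, maps this interval onto $(0,\infty)$, and equals $1$ at $\ell=1$. So there is exactly one solution $(p_1,p_2)$, it is nondegenerate, and $\ell\ne1$ because $b_1\ne b_2$.

The Jacobian is block triangular, and it remains to linearize $F_{13},F_{23},F_{21}$ in $(y_2,m,c)$. The first two equations give $2\gamma(0)\dot m=(p_1+p_2)\gamma''(0)\dot y_2$. The third then reads
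$$\Big(\frac{(p_1+p_2)^2\gamma''(0)^2}{2\gamma(0)}-p_1p_2\gamma''''(0)\Big)\dot y_2=0.$$
The bracket is positive since $p_1p_2<0$. Hence $\dot y_2=\dot m=\dot c=0$.
\end{proof}

After rescaling, $v$ converges to $\sgn(p_i)Q_i^*$. Therefore
\begin{equation}\label{eq:matrix}
\eps_i^{2-l}\int\zeta_{ik}\,\cX_i^lv\,dx\to\sgn(p_i)\,\delta_{kl}.
\end{equation}
So all $c_{ik}$ vanish as soon as the six numbers $\Pi_{i,X_i^k}(v)$ do. Translation invariance gives $\Pi_{1,X^1}(v)+\Pi_{2,X^1}(v)=J_d'(v)[\partial_yv]=0$. Thus $v$ solves \eqref{eq:cell} if
\begin{equation}\label{eq:reduced}
\Pi_{i,X^k_i}(v)=0\quad\hbox{for }(i,k)\ne(1,1).
\end{equation}
We fix $y_1=0$ and restrict the other five parameters to a small closed ball around $\omega_*$. By \eqref{eq:F} and Lemma \ref{lem:limit}, the system \eqref{eq:reduced} has degree $\pm1$ on this ball for all small $d$, and all its solutions tend to $\omega_*$ as $d\to0$. We call the corresponding functions $v$ {\em chains}. They change sign, since $Q_1^*$ does.

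\begin{Lem}\label{lem:nondeg}
If $d$ is small and $v$ is a chain, then the kernel of $L=J_d''(v)$ is spanned by $\partial_yv$.
\end{Lem}

\begin{proof}
Let a dot denote the derivative in a direction $\dot\omega\in\R^6$. Differentiation of $U_i$ gives $\dot U_i=\cX_iU_i$, where
$$X_i=-\dot y_iX_i^1-\frac{2\dot p_i}{3p_i}X_i^2-\Big(\frac{\dot M_i}{p_i}-\frac{M_i\dot p_i}{3p_i^2}\Big)X_i^3.$$
The map $\dot\omega\mapsto(X_1,X_2)$ is bounded and has an inverse of norm $O(\Lambda)$. Put
$$\Xi=\dot P+\sum_i\chi_i\cX_i\psi.$$
On $B(o_i,\frac15)$ we have $\Xi=\chi_i\cX_iv+O(\eps^{3/2}|\dot\omega|)$ pointwise.

{\em Step 1: $\|L\Xi\|_*\ll\eps^{3/2}|\dot\omega|$.} Let $|\dot\omega|=1$. By a partition of unity and \eqref{eq:emb}, we may treat $B(o_i,\frac1{10})$ and $\Om'$ separately. On $B(o_i,\frac1{10})$ we have $\Xi=\cX_iv+\eps^{3/2}b$ with $b=\dot r-\cX_ir$. There $b=O(1)$, and $\Delta b=O(d^2)$ because $\Delta r=d^2r$. Conformal covariance of the Laplacian gives $L\cX_iv=(\dv X_i)H_d'(v)$. Hence
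$$L\Xi=(\dv X_i)H_d'(v)-\eps^{3/2}\big(\Delta b+g_d'(v)b\big),$$
and \eqref{eq:near} applies. On $\Om'$, by \eqref{eq:P}, the function $(-\Delta+d^2)\dot P$ is $O(\eps^{5/2})$ and supported in $D$. The term $(g_d'(v)+d^2)\dot P$ is handled by \eqref{eq:near} and \eqref{eq:outer}, and the term $L(\chi_i\cX_i\psi)$ by \eqref{eq:reg}.

{\em Step 2: decomposition of the kernel.} We have $\int\zeta_{ik}\Xi=\int\zeta_{ik}\cX_iv+O(\eps^2|\dot\omega|)$. By \eqref{eq:matrix}, the first terms define a linear map of $\dot\omega$ whose inverse has norm $O(\Lambda/\eps)$. So every $\xi\in\ker L$ can be written uniquely as
$$\xi=\eps^{-3/2}\Xi+\xi^\perp,\qquad\xi^\perp\in E^\perp.$$
By Step 1 and Lemma \ref{lem:red}, $\|\xi^\perp\|\ll|\dot\omega|$. In particular $\xi\mapsto\dot\omega$ is injective.

{\em Step 3: passage to the limit.} Suppose that $\dim\ker L\ge2$ along a sequence $d\to0$. Then we can choose $\xi\in\ker L$ with $\dot y_1=0$ and $|\dot\omega|=1$, and assume that $\dot\omega$ converges. Since $J_d'(v)=0$ and $L\xi=0$, we have $\Pi_{i,X}'(v)\xi=0$ for every $X\in\mathfrak g_i$.

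We compute $\eps^{-3/2}\Pi_{i,X}'(v)\xi$ from the right side of \eqref{eq:Poh}. On the support of $\nabla\chi_i$ we have $\xi\to\dot w_\omega$ in $H^1$. So the first term tends to the derivative of $\cA_{i,X}(w_\omega)$ in the direction $\dot\omega$, and the second term tends to $0$. By \eqref{eq:near}, in the third term we may replace $\xi$ by $\eps^{-3/2}\chi_i\cX_iv$. Integrating by parts, we are left with
$$\eps^{-3}\int-\dv\big(\chi_i^2(\dv X)X_i\big)H_d(v)+\tfrac16\chi_i^2(\dv X)(\dv X_i)\,vH_d'(v)\,dx.$$
By \eqref{eq:meas} this tends to
$$\kappa b_i|p_i|^\beta\Big(-X_i\cdot\nabla\dv X-\frac\beta2\dv X\,\dv X_i\Big)(x_i).$$
Since $X_i(x_i)=-\dot y_ie_1$ and $\dv X_i(x_i)=-2\dot p_i/p_i$, this is the derivative of the last term in \eqref{eq:F}. Thus $F_{i,X}'(\omega_*)\dot\omega=0$ for all $X\in\mathfrak g_i$. As all $F_{i,X}$ vanish at $\omega_*$, also $F_{ik}'(\omega_*)\dot\omega=0$ for all $i,k$. This contradicts Lemma \ref{lem:limit}.
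\end{proof}

\begin{Lem}\label{lem:tension}
Let $v$ be a chain and $V=d^{-1/2}v(\cdot/d)$. There is $c_0>0$ such that
$$\tau(V)=-(c_0+o(1))\,d^{18/q-4}\quad\hbox{as }d\to0.$$
Moreover, for small $d$ at least one of the numbers $a_V(\pm e_1)$ is nonzero.
\end{Lem}

\begin{proof}
Testing $\dv T=0$ with $(y,z,0)$ gives $\int T_{yy}+T_{zz}=0$. Using also $\int|\nabla V|^2=\int Vg(V)$, we get
$$d\,\tau(V)=\int_{\Om_d}\operatorname{tr}T\,dx=-3\int_\Om H_d(v)\,dx.$$
Outside $D$ we have $|H_d(v)|\le C(d^2v^2+v^6)$. The integral of this over $\Om\setminus D$ is $o(\eps^3)$, by \eqref{eq:emb} and because $d\|r\|_{L^2}\to0$. Since $\eps^3/d=d^{18/q-4}$, the first claim follows from \eqref{eq:meas}.

On $\{\rho\ge1\}$ write $g_d(v)+d^2v=d^2bv$. By \eqref{eq:reg}, $d^{-1/2}|v|\ll1$ there, so $|b|\le C|d^{-1/2}v|^\sigma\ll1$. Comparison of $v$ with a multiple of $e^{-d\rho/2}$ improves this to $|b|\le o(1)e^{-\sigma d\rho/2}$. The function $\tilde v=\eps^{-3/2}(1-\vartheta(\rho))v$ solves
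$$(-\Delta+d^2)\tilde v=k+d^2b\tilde v,\qquad k=\eps^{-3/2}[\Delta,\vartheta]v.$$
Here $k$ is supported in $\overline D$ and converges in $L^1$ to $[\Delta,\vartheta]w_{\omega_*}$. So $\int yk\to p_*$, where $p_*\ne0$ is the value of $p_1+p_2$ at $\omega_*$.

Put $k_0=\int k$ and $|f|_w=\int_\Om e^{(1-\sigma/2)d\rho}|f|$. Since $|\Gamma_d|_w\le Cd^{-2}$ and $|\nabla\Gamma_d|_w\le Cd^{-1}$, we have $d^2|\Gamma_d*k|_w\le C(|k_0|+d)$. As $b$ is small, also $d^2|\tilde v|_w\le C(|k_0|+d)$. The functions $v$ and $\eps^{3/2}\tilde v$ agree outside $D$. Hence $a_V(\pm e_1)$ is a positive multiple of
$$\int_\Om e^{\pm dy}(k+d^2b\tilde v)\,dx=k_0\pm dp_*+o(|k_0|+d).$$
For one of the two signs this is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
By Lemma \ref{lem:nondeg} and the implicit function theorem, each chain lies on a local branch of solutions of \eqref{eq:cell}, parametrized by $d$. Along this branch (a) holds, and every nearby solution is a $y$-translate of a solution on it.

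We claim that for some chain the tension is not constant on any neighbourhood in its branch. Indeed, let $d'<d''<d_0$ be small. Since the degree of \eqref{eq:reduced} is nonzero, the Leray--Schauder continuation principle gives a connected set of solutions $(\omega,d)$ joining $d=d'$ to $d=d''$. If the claim were false, the tension would be locally constant, hence constant, on this set. For small $d'/d''$ this contradicts Lemma \ref{lem:tension}.

Take such a chain. After a reflection in $y$ if necessary, $a_V(-e_1)\ne0$ by Lemma \ref{lem:tension}. A short piece of its branch has all the required properties.
\end{proof}

\section{Proofs of Theorem \ref{ThMain1} and Theorem \ref{ThMain2}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{ThMain1}]
{\em Step 1. Choice of the rings.} Let $d_0$ be admissible in Proposition \ref{prop:tube} for both signs, and take $I$ and $V_d$ from Proposition \ref{prop:chain}. We use Proposition \ref{prop:tube} with the sign of $a_{V_d}(-e_1)$. Since $\tau(V_d)$ is negative and not constant, there are integers $n_0,n_1\ge1$ such that $n_0\tau_0+n_1\tau(V_d)$ takes both signs on $I$. We shrink $I$ so that this quantity has opposite signs at the endpoints and has modulus less than $\frac12\min_I|\tau(V_d)|$.

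Let $n=n_0+n_1$. For $d\in I$ and $\alpha^1,\dots,\alpha^{n_0}\in A$ define profiles on $\Om_d$ by
$$V^j=W_{\alpha^j}\ \ (j\le n_0),\qquad V^{n_0+1}=V_d,\qquad V^{j+1}(y,z,t)=V^j(-y,z,t)\ \ (n_0<j<n).$$
We choose $A$ with $\tau(W_\alpha)$ so close to $\tau_0$ that, for all values of the parameters,
\begin{equation}\label{eq:sums}
\sum_{i\le j}\tau(V^i)>0\ \hbox{ for }j<n,\qquad
\sum_{i\le n}\tau(V^i)\ \hbox{ has opposite signs at the endpoints of }I.
\end{equation}
These data are now fixed, and $K\to\infty$.

{\em Step 2. Bending.} Put $\eta=\sigma/8$ and $\delta=\sigma/4$. We introduce further parameters
$$D_1,\dots,D_{n-1}\in[(1-\eta)\log K,\,(1+\eta)\log K],$$
and set $y_1=0$, $y_{j+1}=y_j+D_j$. Let $(r,\vp,z)$ be cylindrical coordinates in $\R^3$, and let
$$R=Kd/2\pi,\qquad y=r-R,\qquad t=R\vp.$$
We work with functions on $\R^3$ which are even in $z$ and $\vp$ and $2\pi/K$-periodic in $\vp$. Let $\rho_j=|(y-y_j,z)|$ be the distance to the $j$-th circle, and put
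$$\varrho=\min_j\rho_j,\qquad\|\phi\|_\delta=\sup e^{\delta\varrho}|\phi|,\qquad
u_0=\sum_j\vartheta(\rho_j/\log^2K)\,V^j(y-y_j,z,t).$$
Let $Z_j$ and $\zeta_j$ be the corresponding translates of $Z_{V^j}$ and $\zeta$.

On the support of $u_0$, the coefficients of $\Delta$ differ from those of $\partial_y^2+\partial_z^2+\partial_t^2$ by $O(K^{-1}\log^2K)$. The distance to the second nearest circle is at least $\max\{\varrho,D_*-\varrho\}$, where $D_*=\min D_j$. So, by \eqref{eq:decay}, the interaction term $h(\sum V^j)-\sum h(V^j)$ is at most $Ce^{-\sigma\varrho-\max\{\varrho,D_*-\varrho\}}$. Therefore
\begin{equation}\label{eq:error}
\Big\|\Delta u_0+g(u_0)+\sum_{j\le n_0}c(\alpha^j)\zeta_j\Big\|_\delta
\le C\frac{\log^2K}K+Ce^{-(1+\sigma-\delta)D_*/2}\le CK^{-1/2-\sigma/4}.
\end{equation}

Consider the linear problem
$$-\Delta\phi-g'(u_0)\phi=f+\sum_{j\le n}c_jZ_j+\sum_{j\le n_0}b_j\zeta_j.$$
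We impose $\int Z_j\phi=0$ for all $j$, and we require that $\phi$ has mean zero on the circle $\{\rho_j=0\}$ for $j\le n_0$. For large $K$,
$$\|\phi\|_\delta+\sum|c_j|+\sum|b_j|\le C\|f\|_\delta.$$
Otherwise we find a sequence $K\to\infty$ with left side $1$ and $\|f\|_\delta\to0$. Around each circle, a subsequence converges locally uniformly to an exponentially decaying solution of the homogeneous problem on some $\Om_d$. This limit and its multipliers vanish. For $j\le n_0$ this is Proposition \ref{prop:tube} (b). For $j>n_0$ we test with $\partial_yV^j$ and use Proposition \ref{prop:chain} (a). Since $|h'(u_0)|\le Ce^{-\sigma\varrho}$, we get $\|h'(u_0)\phi\|_\delta\to0$. The operator $(-\Delta+1)^{-1}$ is bounded for $\|\cdot\|_\delta$, because $\varrho$ is $1$-Lipschitz. So $\|\phi\|_\delta\to0$, a contradiction.

By the Fredholm alternative the linear problem is uniquely solvable. Since $h'$ is locally H\"older continuous, \eqref{eq:error} and the contraction principle give $u=u_0+\phi$ with
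\begin{equation}\label{eq:proj}
-\Delta u-g(u)=f_K:=\sum_{j\le n}c_jZ_j+\sum_{j\le n_0}\big(c(\alpha^j)+b_j\big)\zeta_j.
\end{equation}
It depends continuously on the parameters. Together with interior gradient estimates we obtain
\begin{equation}\label{eq:phi}
\|\phi\|_\delta+\|\nabla\phi\|_\delta+\sum|b_j|\le CK^{-1/2-\sigma/4}.
\end{equation}

{\em Step 3. The forces.} Let $T$ be the stress tensor of $u$. Then $\dv(Te_r)=f_K\partial_ru+T_{\vp\vp}/r$, with components taken in the orthonormal frame. Put $r_j=R+y_j+D_j/2$ for $j<n$, and $r_n=\infty$. The divergence theorem gives
\begin{equation}\label{eq:B}
\mathcal B_j:=\frac1{2\pi}\int_{\{r=r_j\}}T_{rr}\,dS-\frac1{2\pi}\int_{\{r<r_j\}}\frac{T_{\vp\vp}}r\,dx
=\frac1{2\pi}\int_{\{r<r_j\}}f_K\,\partial_ru\,dx,
\end{equation}
where the surface term is absent for $j=n$. For $j<n$ let
$$w=V^j(y+\tfrac12D_j,z,t)+V^{j+1}(y-\tfrac12D_j,z,t),\qquad
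\Psi_j=\frac1{2d}\int_{\Om_d\cap\{y=0\}}\big(w^2+w_z^2+w_t^2-w_y^2\big)\,dz\,dt,$$
and let $\Psi_n=0$. We claim that, uniformly in the parameters,
\begin{equation}\label{eq:Bj}
\mathcal B_j=R\,\Psi_j-\sum_{i\le j}\tau(V^i)+o(1).
\end{equation}
For the volume term this follows from \eqref{eq:phi} and dominated convergence. On $\{r=r_j\}$ the two adjacent profiles and their gradients are $O(K^{-(1-\eta)/2})$. The rest of $u$ and its gradient are $O(K^{-1/2-\sigma/4}e^{-\delta\varrho})$. Since $\eta<\sigma/2$, the mixed terms contribute $o(1/K)$ per unit length. So does $G(u)+\frac12u^2=O(|u|^{2+\sigma})$, since $(2+\sigma)(1-\eta)>2$. Finally, $r_j/R=1+O(K^{-1}\log K)$. This proves \eqref{eq:Bj}.

Next, for $j<n$ and large $D_j$,
\begin{equation}\label{eq:Psi}
e^{-(1+\eta/2)D_j}\le\Psi_j\le Ce^{-D_j}.
\end{equation}
The upper bound follows from \eqref{eq:decay}. If $j\le n_0$, then $a_{V^j}(e_1)\,a_{V^{j+1}}(-e_1)>0$ by our choice of sign. The lower bound follows because, by \eqref{eq:far},
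$$\Psi_j=\big(2a_{V^j}(e_1)\,a_{V^{j+1}}(-e_1)+o(1)\big)\int_\R\cK\Big(\sqrt{D_j^2/4+z^2}\Big)^2dz.$$
If $j>n_0$, the two profiles are mirror images. So $w_y=0$ on $\{y=0\}$, and
$$\Psi_j\ge\frac2d\int V^j(\tfrac12D_j,z,t)^2\,dz\,dt.$$
The function $a_{V^j}$ is analytic and not identically zero. By compactness of $I$, its $L^2$-norm on any fixed arc around $e_1$ is bounded below. Taking a short arc and using \eqref{eq:far}, we get the lower bound again.

{\em Step 4. Conclusion.} Let $K$ be large, and recall that $R$ is comparable to $K$. By \eqref{eq:sums}, \eqref{eq:phi}, \eqref{eq:Bj} and \eqref{eq:Psi}, the following holds on the faces of the parameter box.
\begin{itemize}
\item For $j<n$, $\mathcal B_j>0$ if $D_j=(1-\eta)\log K$, and $\mathcal B_j<0$ if $D_j=(1+\eta)\log K$.
\item $\mathcal B_n$ has opposite signs when $d$ is at the two endpoints of $I$.
\item For $j\le n_0$, $c(\alpha^j)+b_j$ has opposite signs when $\alpha^j$ is at the two endpoints of $A$.
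\end{itemize}
By the Poincar\'e--Miranda theorem these $n+n_0$ functions have a common zero. At this zero $f_K=\sum c_jZ_j$, and \eqref{eq:B} gives $c_j\int Z_j\partial_ru=0$ for every $j$. Since
$$\frac1K\int_{\R^3}Z_j\,\partial_ru\,dx=\int_{\Om_d}\vartheta\,(\partial_yV^j)^2\,dx+o(1)>0,$$
all $c_j$ vanish. Thus $u_K:=u$ solves \eqref{eq}.

This solution is uniformly bounded and decays exponentially. It changes sign because $V_d$ does. It is not radial, since it concentrates near $n$ circles whose radii tend to infinity. By the Pohozaev identity $J(u_K)=\frac13\int|\nabla u_K|^2$, and this is comparable to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain2}]
Fix the data of Step 1 above, and let $M>1+\sup|V^j|$ for all $j$ and all parameters. After a dilation of $x$ by a factor close to $1$, we may assume that $\tilde g'(0)=-1$. We apply the implicit function theorem in the norm $\sup e^{(1-\sigma/4)\rho}|\cdot|$, uniformly on $A$ and $I$. For small $\delta_0$ it gives continuous families $\widetilde W_\alpha(\rho)$ and $\widetilde V_d$, close to $W_\alpha$ and $V_d$, such that
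\begin{align*}
-\Delta\widetilde W_\alpha&=\tilde g(\widetilde W_\alpha)+\tilde c(\alpha)\zeta,&&\widetilde W_\alpha(0)=W_\alpha(0),\\
-\Delta\widetilde V_d&=\tilde g(\widetilde V_d)+c\,Z_{V_d},&&\textstyle\int Z_{V_d}(\widetilde V_d-V_d)=0.
\end{align*}
Testing the last equation with $\partial_y\widetilde V_d$ gives $c=0$.

Steps 2--4 used only (g0) and the following properties: the sign change of $c(\alpha)$ and of $V_d$, the inequalities \eqref{eq:sums}, the signs of $a_{W_\alpha}$ and $a_{V_d}(-e_1)$, and the invertibility expressed by Proposition \ref{prop:tube} (b) and Proposition \ref{prop:chain} (a). All of them are open conditions. So these steps apply to $\tilde g$, and they produce solutions with $|u_K|<M$.
\end{proof}

\section{Proof of Corollary \ref{cor}}

For $p=5$, $2<q\le4$ and $\mu>0$, the nonlinearity in \eqref{eq:model} satisfies (g0)--(g2). So (b) follows from Theorem \ref{ThMain2}. Existence in (a) follows from (b) if $q\le4$, and from \cite{ASM,ZZ} if $4<q<6$. If $\mu\le0$, then $6G(s)-sg(s)<0$ for $s\ne0$, and the Pohozaev identity excludes nontrivial solutions.

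We prove (c). Solutions of one sign are radial about a point \cite{GNN}. So it suffices to show that a radial solution $u=u(r)$, $r=|x|$, vanishes if $\mu\le1$ is small. The constants below are absolute.

Following \cite{BN}, we multiply the equation for $w=ru$ by $\psi w'-\frac12\psi'w$, here with $\psi=1-e^{-r}$. This gives
$$\int_{\R^3}\Big(\psi'-\frac{\psi'''}4\Big)u^2+\psi_{p+1}|u|^{p+1}+\mu\psi_q|u|^q\,dx=0,\qquad
\psi_m=\frac{m-2}m\,\frac\psi r-\frac{m+2}{2m}\,\psi'.$$
Since $\psi/r\ge(1+r/2)e^{-r}$, we have $\psi_{p+1}\ge\frac r3e^{-r}$ and $\psi_q\ge-e^{-r}$. Hence
\begin{equation}\label{eq:rad}
S:=\int_{\R^3}\big(u^2+r|u|^{p+1}\big)e^{-r}dx\le3\mu\int_{\R^3}(u^2+u^4)e^{-r}dx.
\end{equation}

Next let $E(r)=r^3(\frac12u'^2+G(u))+\frac12r^2uu'$. On $[0,2]$,
$$E\ge\tfrac18(ru^2)^3-C,\qquad E'=r^2\big(3G(u)-\tfrac12ug(u)\big)\le r^2|u|^q\le4+(ru^2)^2.$$
Since $E(0)=0$, Gronwall's inequality gives $ru^2\le C$ on $[0,2]$.

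Now test the equation with $r^2\vartheta(r)^2u^3$, and apply Hardy's inequality $\int r^2|\nabla\phi|^2\ge\frac94\int\phi^2$ to $\phi=\vartheta u^2$. We get
$$\Big(\frac34\cdot\frac94-\frac32\Big)\int\vartheta^2u^4\,dx
\le\int r^2\vartheta^2\big(|u|^{p+3}+|u|^{q+2}\big)\,dx+C\int_{\{1<r<2\}}u^4\,dx\le CS.$$
Moreover, $u^4\le u^2+r|u|^{p+1}$ for $r\ge1$. So \eqref{eq:rad} yields $S\le C\mu S$, and $u=0$ if $C\mu<1$.\qed

\appendix
\section{Two nodal solutions of the Yamabe equation}\label{sec:app}

We recall the facts that we use. Let $U(x)=3^{1/4}(1+|x|^2)^{-1/2}$. For large $k$, del Pino, Musso, Pacard and Pistoia \cite{DMPP} constructed an even solution $u_k\in\cD^{1,2}(\R^3)$ of $-\Delta u=u^5$ with $u_k^*=u_k$ and
$$u_k=U-\sum_{j=0}^{k-1}U_j+\phi,\qquad U_j=\delta^{-1/2}U\Big(\frac{\cdot-\xi_j}\delta\Big),\qquad
\xi_j=\sqrt{1-\delta^2}\Big(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0\Big).$$
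Here, as recorded in \cite[Section 2]{SWY},
\begin{equation}\label{eq:crown}
\delta^{1/2}=\frac{\pi+O(1/\log k)}{\sqrt2\,k\log k},\qquad
|\phi|\le\frac C{\log k}+C\delta^{1/2}\sum_jU_j.
\end{equation}
By Musso and Wei \cite{MW}, along a sequence $k\to\infty$ the kernel of $-\Delta-5u_k^4$ in $\cD^{1,2}(\R^3)$ consists of the functions $\cX u_k$, where $X$ is a conformal Killing field. For dimension three we refer to the journal version of \cite{MW}, which is used in the same way in \cite[Section 1.2]{SWY}.

\begin{proof}[Proof of Lemma \ref{lem:bubbles}]
By \eqref{eq:crown}, $U(\xi_0)-\sum_{j\ne0}U_j(\xi_0)=O(1/\log k)$. Hence the functions
$$\Phi_k(x)=\log k\cdot u_k(\xi_0+2\pi x/k)$$
are locally bounded on $\R^3\setminus\Z e_2$, and $\Delta\Phi_k\to0$ there. A subsequence converges in $\cC^1_{loc}$ to
$$\Phi(x)=\Phi_0(x)-c_1\Big(\frac1{|x|}+\sum_{j\ne0}\Big(\frac1{|x-je_2|}-\frac1{|j|}\Big)\Big),\qquad c_1>0.$$
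The function $\Phi_0$ is harmonic and, by \eqref{eq:crown}, bounded. So it is constant. Thus $y\mapsto\Phi(ye_1)$ has positive derivative on $(0,\infty)$ and takes all real values. It follows that $u_k$ has a zero $\xi^*$ on the $y$-axis such that $|\xi^*-\xi_0|$ is comparable to $1/k$ and $\partial_yu_k(\xi^*)$ is comparable to $k/\log k$.

Put $Q(x)=\lambda^{1/2}u_k(\xi^*+\lambda x)$, where $\lambda^{3/2}\partial_yu_k(\xi^*)=1/4\pi$. Then $Q$ is even and satisfies (i). Nondegeneracy is conformally invariant. Averaging over the two reflections, we see that the even part of the kernel at $Q^*$ is spanned by $\cX^lQ^*$, $l=1,2,3$. These functions are independent, since they decay exactly like $|x|^{l-4}$. This proves (ii).

It remains to show that the positive numbers
$$\int|Q^*|^q\,dx=\lambda^{3-q/2}\int|u_k|^q|x-\xi^*|^{q-6}\,dx$$
tend to $0$ as $k\to\infty$, for then two values of $k$ give (iii). For a small $c>0$ we have $|u_k|\le Ck|x-\xi^*|$ on $B(\xi^*,c/k)$. This ball contributes $O(k^{3-q})$ to the last integral. By \eqref{eq:crown} and $u_k^*=u_k$,
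$$|u_k|\le\frac C{1+|x|}+C\sum_jU_j\mathbf 1_{B(\xi_j,1/k)},\qquad
\int_{B(\xi_j,1/k)}U_j^q\,dx\le C(k^{q-6}+k^{-3})\log k.$$
The suprema of $|x-\xi^*|^{q-6}$ over the sets $B(\xi_j,1/k)\setminus B(\xi^*,c/k)$ have sum $O(k^{6-q})$. So the integral is $O((1+k^{3-q})\log k)$. On the other hand, $\lambda^{3-q/2}\le C(k^{-1}\log k)^{2-q/3}$. Since $2-q/3>\max\{0,3-q\}$, the product tends to $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIKN} T. Akahori, S. Ibrahim, H. Kikuchi, H. Nawa: {\em Non-existence of ground states and gap of variational problems for combined power-type nonlinear scalar field equations involving the Sobolev critical exponent in three space dimensions}, arXiv:2112.05398.

\bibitem{ASM} C. O. Alves, M. A. S. Souto, M. Montenegro: {\em Existence of a ground state solution for a nonlinear scalar field equation with critical growth}, Calc. Var. Partial Differential Equations 43 (2012), 537--554.

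\bibitem{BW} T. Bartsch, M. Willem: {\em Infinitely many nonradial solutions of a Euclidean scalar field equation}, J. Funct. Anal. 117 (1993), 447--460.

\bibitem{BL1} H. Berestycki, P.-L. Lions: {\em Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BL2} H. Berestycki, P.-L. Lions: {\em Nonlinear scalar field equations, II}, Arch. Rational Mech. Anal. 82 (1983), 347--375.

\bibitem{BLP} H. Berestycki, P.-L. Lions, L. A. Peletier: {\em An ODE approach to the existence of positive solutions for semilinear problems in $\R^N$}, Indiana Univ. Math. J. 30 (1981), 141--157.

\bibitem{Brezis} H. Brezis: {\em Some of my favorite open problems}, Rend. Lincei Mat. Appl. 34 (2023), 307--335.

\bibitem{BN} H. Brezis, L. Nirenberg: {\em Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

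\bibitem{DPG} J. D\'avila, M. del Pino, I. Guerra: {\em Non-uniqueness of positive ground states of non-linear Schr\"odinger equations}, Proc. London Math. Soc. 106 (2013), 318--344.

\bibitem{DMPP} M. del Pino, M. Musso, F. Pacard, A. Pistoia: {\em Large energy entire solutions for the Yamabe equation}, J. Differential Equations 251 (2011), 2568--2597.

\bibitem{FM} A. J. Fern\'andez, M. Medina et al.: {\em New solutions of the Brezis--Nirenberg problem in dimension three}, arXiv:2612.30800.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg: {\em Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl. Stud. 7A (1981), 369--402.

\bibitem{JiLuo} W. Ji, Y. Luo: {\em Existence of infinitely many nonradial solutions for $-\Delta u=g(u)$ in $\R^5$}, arXiv:2612.03198.

\bibitem{Maris} M. Mari\c{s}: {\em On the symmetry of minimizers}, Arch. Ration. Mech. Anal. 192 (2009), 311--330.

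\bibitem{MedN} J. Mederski: {\em Nonradial solutions of nonlinear scalar field equations}, Nonlinearity 33 (2020), 6349--6380.

\bibitem{Med} J. Mederski: {\em General class of optimal Sobolev inequalities and nonlinear scalar field equations}, J. Differential Equations 281 (2021), 411--441.

\bibitem{MPW} M. Musso, F. Pacard, J. Wei: {\em Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 14 (2012), 1923--1953.

\bibitem{MW} M. Musso, J. Wei: {\em Nondegeneracy of nodal solutions to the critical Yamabe problem}, Comm. Math. Phys. 340 (2015), 1049--1107.

\bibitem{SWY} L. Sun, J. Wei, W. Yang: {\em On Brezis' first open problem: a complete solution}, arXiv:2503.06904.

\bibitem{TW} K. Teng, Z. Wang: {\em Nonradial solutions of the three-dimensional nonlinear scalar field equation under the Berestycki--Lions conditions}, arXiv:2612.50556.

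\bibitem{WW} J. Wei, Y. Wu: {\em On some nonlinear Schr\"odinger equations in $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023), 1503--1528.

\bibitem{ZZ} J. Zhang, W. Zou: {\em A Berestycki--Lions theorem revisited}, Commun. Contemp. Math. 14 (2012), 1250033.

\end{thebibliography}
\end{document}
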